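# Impredicative Invariants without Laters or Stratification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Separation logics for fine-grained concurrency and for Rust rely on invariants that hold arbitrary assertions, including suspended ghost code. Without some restriction, such invariants are inconsistent. Iris guards their contents with the later modality, Nola restricts or stratifies their contents, and VeriFast has no magic wands or view shifts to put in them.

We show that the contents need not be restricted at all. Every model of affine separation logic, Iris included, has a conservative extension with magic wands, impredicative quantifiers and arbitrary recursive definitions, negative ones included. In this extension an invariant may hold any assertion, and it opens without a later. The one side condition concerns proofs: a proof that is made duplicable receives a grade, and may itself use only duplicable proofs of lower grade. The logic is consistent exactly when the grades are well-founded.

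We prove the logic sound for safety and termination of concurrent programs with function pointers. Within it we derive the rules for VeriFast's lemma pointers, and the primitive rules of RustBelt's lifetime logic with every later deleted, for arbitrary borrowed assertions.

## Introduction

Vogels, Jacobs and Piessens [1] proved the soundness of a first-order core of the VeriFast verifier. They left concurrency, function pointers, lemma function pointers and higher-order predicates as future extensions of that core. These features let a proof pass ghost code around and store it in shared invariants, which is how VeriFast specifies fine-grained concurrent modules [2].

They also make soundness delicate. Stored ghost code might call itself through the store and "prove" false by looping. Indeed, Krebbers et al. [4] showed that Iris becomes inconsistent if an invariant holding $P$ simply yields $P$ when opened. Three remedies are in use.

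- Iris [5] yields only "later $P$". Removing the later costs a program step, which complicates safety proofs and obstructs termination proofs.
- Nola [6] and Lilo [7] avoid the later by storing syntax that is interpreted separately. An invariant then cannot hold, unguarded, a view shift that opens invariants of its own level.
- VeriFast's logic, formalised by Jacobs [3], avoids the later by having no magic wands, view shifts or other non-positive connectives.

Jacobs points out what the third remedy costs. He expects its limitations to be prohibitive for a development such as RustBelt's lifetime logic [8]. VeriFast axiomatises that logic without laters, and he leaves a soundness argument to future work. Gillian-Rust [10] omits the laters as well.

In this article we give a logic that needs none of these remedies. The idea is that a suspended proof that runs at most once can pay for its execution when it is created. Storing it is then harmless, whatever it asserts, and only duplicable proofs need to be ordered. We prove the following.

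1. Every model of affine separation logic extends conservatively to a logic in which all recursive definitions are allowed (Theorem 3.5). Well-foundedness of the grades is necessary and sufficient for this (Theorem 3.7).
2. This logic has later-free invariants over all of its assertions (Lemma 4.2). It is sound for both safety and termination (Theorem 4.7).
3. VeriFast's rules for lemma pointers are derivable (Proposition 4.6).
4. RustBelt's rules for lifetimes, full borrows and indexed borrows are derivable with all laters deleted (Theorem 5.2). The borrowed assertion is arbitrary, and no rule needs a program step.

To our knowledge, no earlier logic has property 2.

Section 1 defines the programming language. Section 2 presents assertions and entailment, and Section 3 proves entailment sound. Section 4 builds the program logic, and Section 5 builds the lifetime logic. Related work, including the origins of the ideas we borrow, is discussed in Section 6. Section 7 concludes and states the limits of the result.

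## 1 The Programming Language

In this section we add threads and function pointers to the language of [1], and we say when a program is correct.

### 1.1 Syntax of Programs

Integer expressions $e$ and boolean expressions $b$ read only the store. We write $e_s$ for the value of $e$ in store $s$. Routines are named by integers, so a call may compute its target and a heap cell may hold a function pointer.

**Definition 1.1 (Syntax of Programs).** A program consists of routine definitions $\mathbf{routine}\ r(\bar x)=c$ and a main command, where

$$\begin{array}{rl}
c ::= & x:=e \mid c;c \mid \mathbf{if}\ b\ \mathbf{then}\ c\ \mathbf{else}\ c \mid \mathbf{while}\ b\ \mathbf{do}\ c \mid e(\bar e) \mid \mathbf{fork}\ c\\
\mid & x:=\mathbf{malloc}(n) \mid \mathbf{free}(e) \mid x:=[e] \mid [e]:=e \mid x:=\mathbf{cas}(e,e,e).
\end{array}$$

### 1.2 Concrete Execution

A *heap* is a finite map from locations to integers. A location is an address $\ell$, or a tag $\mathsf{mb}(\ell)$ that holds the size of the block at $\ell$. A *store* maps variables to integers, almost all of them to zero. A *thread* is a pair $(s,K)$ of a store and a list of commands and return frames $\mathsf{ret}(s')$.

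A step has the form $(h,t)\to o$. The outcome $o$ is either $\mathsf{fail}$ or a pair $(h',T)$ of a heap and a list of successor threads. A thread with an empty list has no steps. A thread $(s,c\cdot K)$ steps as follows.

- An assignment updates $s$ and continues with $K$.
- The command $c_1;c_2$ continues with $c_1\cdot c_2\cdot K$, and a conditional continues with the selected branch followed by $K$.
- A loop with body $c_0$ continues with $c_0\cdot c\cdot K$ if its condition holds, and with $K$ otherwise.
- A call of $\mathbf{routine}\ r(\bar x)=c_0$ with argument values $\bar v$ becomes $(\mathbf 0[\bar x:=\bar v],\,c_0\cdot\mathsf{ret}(s)\cdot K)$. It fails if the target is not a routine of that arity. The thread $(s',\mathsf{ret}(s)\cdot K)$ becomes $(s,K)$.
- The command $\mathbf{fork}\ c_0$ has the two successors $(s,K)$ and $(s,c_0)$.
- The command $x:=\mathbf{malloc}(n)$ picks $\ell>0$ such that $\mathsf{mb}(\ell),\ell,\dots,\ell+n-1$ are unused. It adds these locations, with arbitrary cell contents, and sets $x$ to $\ell$. The command $\mathbf{free}$ removes a tag and its cells, and fails if any is missing.
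- A read, write or compare-and-swap acts atomically on one cell, and fails if the cell is missing. A compare-and-swap returns the old contents.

An execution starts with the empty heap and one thread, which runs the main command in store $\mathbf 0$. It interleaves steps arbitrarily.

To treat safety and termination together, we fix any set of commands and call them *paid*. A step is paid if it executes a paid command.

**Definition 1.2 (Correctness).** A program is *correct* if no execution fails and every infinite execution contains infinitely many paid steps.

If all commands are paid, correctness is safety. If none is paid, it is safety together with termination under every scheduler.

## 2 Assertions and Entailment

We first illustrate the discipline that the logic imposes. We then define resources, assertions and entailment.

### 2.1 Assertions by Example

A *view shift* is suspended ghost code that may open invariants. Suppose one thread wants another to run a view shift $U$ on its behalf. It stores $U$ in an invariant with contents $U\vee t$, where $t$ is an exclusive token held by the helper. The helper opens the invariant, exchanges $t$ for $U$, closes it, and runs $U$. While it runs, $U$ may open any invariant, including this one.

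Our logic allows this for every $U$. No loop can result, because $U$ is no longer in the invariant when it runs.

To loop, one has to copy. The simplest example is Curry's paradox. Write $\multimap$ for the magic wand and let $X$ be defined as $X\multimap\bot$. Two copies of $X$ yield $\bot$. If one copy did, we would have proved $X$, and hence $\bot$. Wands cannot be copied, so the definition is harmless.

Some proofs must be reusable, however. We write $\Box_\alpha P$ for a duplicable proof of $P$ that itself uses only boxes of grade below $\alpha$. Now let $X$ be $\Box_\alpha(X\multimap\bot)$. We can copy $X$ and derive $\bot$ from it. That derivation uses a box of grade $\alpha$, so it cannot be put into a box of grade $\alpha$, and the paradox stops.

The grade says nothing about the shape of $P$. In particular, $P$ may mention boxes of every grade.

### 2.2 Resources

**Definition 2.1 (Resource Lattice).** A *resource lattice* $\mathcal R$ is a complete lattice with a commutative, associative product that distributes over all joins and whose unit is the top element $1$. The bottom element is $0$.

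We read $a\le b$ as "$a$ can be turned into $b$, possibly by a ghost update". Idempotent elements are closed under products and joins. For joins, $e=\bigvee e_i$ satisfies $e_i=e_i\cdot e_i\le e\cdot e\le e$.

**Example 2.2 (Resource Algebras).** Let $M$ be a commutative monoid with a set of valid elements that is closed under taking factors. For $X\subseteq M$, let $\mathrm{cl}(X)$ contain those $r$ such that, whenever $rf$ is valid, $xf$ is valid for some $x\in X$. The closed sets form a resource lattice with product $\mathrm{cl}(XY)$; this is Girard's phase semantics [16]. The inequality $\mathrm{cl}\{a\}\le\bigvee_i\mathrm{cl}\{b_i\}$ says that there is a frame-preserving update from $a$ to $\{b_i\}_i$. We have $\mathrm{cl}\{a\}\ne0$ exactly when $a$ is valid.

**Example 2.3 (Iris).** The Iris propositions that are fixed by the basic update modality form a resource lattice, up to equivalence. Products and joins are separating conjunctions and existentials, with the modality applied.

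### 2.3 Syntax of Assertions

Fix an ordinal $\Lambda\ge\omega\cdot2$. A *grade* is an ordinal $\alpha\le\Lambda$. Also fix a countable set $\top$ of *invariant names*; its subsets are *masks*.

The *values* include the rationals, commands, grades, names and masks. They are closed under tuples, finite sets, finite maps, and formal applications $p(\bar v)$ of predicate symbols.

**Definition 2.4 (Assertions).** An *assertion* is a formal application $p(\bar v)$. A *definition table* gives every assertion a *body* of one of the forms

$$\lfloor a\rfloor,\qquad P*Q,\qquad P\multimap Q,\qquad \bigvee_{i\in I}P_i,\qquad \bigwedge_{i\in I}P_i,\qquad \Box_\alpha P,$$

where $a\in\mathcal R$, $I$ is a set of values, and $P,Q,P_i$ are assertions.

The table is subject to no condition, so recursion is unrestricted. Assertions are values, so quantifiers may range over all assertions and ghost state may contain them.

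We write assertions as ordinary formulae. Each subformula is understood to have its own predicate symbol, with its parameters as arguments. A *family*, such as a postcondition $\lambda s.\,Q$, is an application that lacks its last argument. We write $\mathsf{emp}$ for $\lfloor1\rfloor$ and $\bot$ for the empty disjunction.

An assertion is *basic* if it is built from atoms $\lfloor a\rfloor$ by $*$ and $\bigvee$ in a well-founded way. It then has an evident value $\mathrm{val}(A)\in\mathcal R$. The *persistent* assertions form the least class that contains all boxes and all basic assertions of idempotent value, and is closed under $*$ and $\bigvee$.

### 2.4 Entailment

A sequent $\Gamma\vdash_\beta P$ has a finite multiset $\Gamma$ of assertions and a *rank* $\beta\le\Lambda+1$. In a rule, a compound formula stands for any assertion with that body. We omit the rank when it is the same throughout a rule.

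**Definition 2.5 (Entailment).** Derivations are the well-founded trees built from the axioms

$$\begin{array}{lll}
\text{Id} & P\vdash P' & \text{if }P,P'\text{ have the same body}\\
\text{Base} & A_1,\dots,A_n\vdash B & \text{if all are basic and }\prod_i\mathrm{val}(A_i)\le\mathrm{val}(B)\\
*\text{R} & P,Q\vdash P*Q\\
\bigvee\text{R} & P_j\vdash\bigvee_iP_i\\
\multimap\text{L} & P\multimap Q,\ P\vdash Q\\
\bigwedge\text{L} & \bigwedge_iP_i\vdash P_j\\
\text{Copy} & P\vdash P*P & \text{if }P\text{ is persistent}\\
\text{Use} & \Box_\alpha P\vdash_\beta P & \text{if }\alpha<\beta
\end{array}$$

and the rules

$$\frac{\Gamma\vdash Q}{\Gamma,P\vdash Q}\,\text{Weak}\qquad
\frac{\Gamma\vdash P\quad\Gamma',P\vdash Q}{\Gamma,\Gamma'\vdash Q}\,\text{Cut}\qquad
\frac{\Gamma,P,Q\vdash R}{\Gamma,P*Q\vdash R}\,{*}\text{L}$$

$$\frac{\Gamma,P_i\vdash R\ \ (\text{all }i)}{\Gamma,\bigvee_iP_i\vdash R}\,{\textstyle\bigvee}\text{L}\qquad
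\frac{\Gamma,P\vdash Q}{\Gamma\vdash P\multimap Q}\,{\multimap}\text{R}\qquad
\frac{\Gamma\vdash P_i\ \ (\text{all }i)}{\Gamma\vdash\bigwedge_iP_i}\,{\textstyle\bigwedge}\text{R}$$

$$\frac{\Delta\vdash_\alpha P}{\Delta\vdash_\beta\Box_\alpha P}\,\text{Box}\quad\text{if every member of }\Delta\text{ is persistent.}$$

The rank of a derivation can always be raised. A derivation without Use needs only rank $0$.

As in VeriFast, an entailment may update ghost state, so there is no separate update modality. We call a wand or conjunction introduced by $\multimap$R or $\bigwedge$R a *closure*; it *holds* the context $\Gamma$. Running a closure needs only rank $0$, whatever rank was needed to create it.

## 3 Soundness of Entailment

In this section we assign weights to derivations and interpret assertions in $\mathcal R$. The interpretation generalises the heap refinement of [1]. There, a predicate chunk stands for the resources that were folded into it. Here a wand stands for the resources held by a closure, and a weight accounts for the closure's code.

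### 3.1 Weights

Let $\oplus$ be the natural sum of ordinals. It is commutative, associative, and strictly increasing in each argument.

**Definition 3.1 (Weight).** The weight $|d|$ of a derivation $d$ is defined by induction on its rank, and within a rank by induction on $d$.

- If $d$ is Use at grade $\alpha$, then $|d|$ is the least ordinal above the weights of all derivations of rank $\alpha$.
- If $d$ is another axiom, or ends in Box, then $|d|=0$.
- If $d$ is a Cut of $d_1$ and $d_2$, then $|d|=(|d_1|\oplus|d_2|)+1$.
- Otherwise $|d|$ is the least ordinal above the weights of the premises.

The first clause refers to a lower rank, by the side condition of Use. Box is the only rule that changes the rank, and its weight ignores its premise. The derivations form a set, so all weights lie below some power $\Omega$ of $\omega$. From now on $u,v,w$ range over the ordinals below $\Omega$, which are closed under $\oplus$.

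### 3.2 Refinement

**Definition 3.2 (Refinement).** Let $[\![P]\!]_w\in\mathcal R$ be the least family, increasing in $w$, that satisfies

$$\begin{array}{rcl}
[\![\lfloor a\rfloor]\!]_w&=&a\\
[\![P*Q]\!]_w&=&[\![P,Q]\!]_w\\
[\![\bigvee_iP_i]\!]_w&=&\bigvee_i[\![P_i]\!]_w\\
[\![P\multimap Q]\!]_w&=&\bigvee\{[\![\Gamma]\!]_u : \text{some }d\text{ derives }\Gamma,P\vdash Q\text{ and }u\oplus|d|<w\}\\
[\![\bigwedge_iP_i]\!]_w&=&\bigvee\{[\![\Gamma]\!]_u : \text{for each }i,\text{ some }d_i\text{ derives }\Gamma\vdash P_i\text{ and }u\oplus|d_i|<w\}\\
[\![\Box_\alpha P]\!]_w&=&\bigvee\{e : e=e\cdot e\le[\![\Delta]\!]_0\text{ for some }\Delta\text{ with }\Delta\vdash_\alpha P\}.
\end{array}$$

The derivations $d$ and $d_i$ may have any rank. For contexts,

$$[\![P_1,\dots,P_n]\!]_w=\bigvee\Big\{\prod_i[\![P_i]\!]_{u_i} : u_1\oplus\dots\oplus u_n\le w\Big\}.$$

Derivability was defined without reference to $[\![-]\!]$. Each right-hand side is therefore monotone in the family being defined, even when the table is not positive. Each is also increasing in $w$. So the family exists by the Knaster–Tarski theorem.

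**Lemma 3.3 (Properties of Refinement).**

1. $[\![\Gamma,\Gamma']\!]_w=\bigvee_{u\oplus v\le w}[\![\Gamma]\!]_u\cdot[\![\Gamma']\!]_v$.
2. $[\![\Gamma,P]\!]_w\le[\![\Gamma]\!]_w$, $\ [\![\Gamma,P*Q]\!]_w=[\![\Gamma,P,Q]\!]_w$, and $[\![\Gamma,\bigvee_iP_i]\!]_w=\bigvee_i[\![\Gamma,P_i]\!]_w$.
3. If $A$ is basic, then $[\![A]\!]_w=\mathrm{val}(A)$.
4. If $\Delta$ consists of persistent assertions, then $[\![\Delta]\!]_w$ is idempotent and independent of $w$.

*Proof.* Parts 1 and 2 follow from distributivity and the fact that $1$ is the top element. Part 3 is an induction on $A$. Part 4 is an induction on the definition of persistence, since products and joins preserve idempotence. ∎

### 3.3 Soundness

**Lemma 3.4 (Soundness of Derivations).** If $d$ derives $\Gamma\vdash_\beta P$, then $[\![\Gamma]\!]_w\le[\![P]\!]_{w\oplus|d|}$ for every $w$.

*Proof.* We use induction on the ordinal $w\oplus|d|$, for all derivations of all ranks at once, with a case analysis on the last rule.

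*Id, Base, $*$R, $\bigvee$R, Copy.* These follow directly from Definition 3.2 and Lemma 3.3.

*Weak, $*$L, $\bigvee$L.* Apply the induction hypothesis to the premises at the same $w$, and use Lemma 3.3(2).

*Cut.* Let $d_1$ derive $\Gamma\vdash P$, let $d_2$ derive $\Gamma',P\vdash Q$, and let $u\oplus v\le w$. Both $u\oplus|d_1|$ and $w\oplus|d_1|\oplus|d_2|$ are below $w\oplus|d|$. Two uses of the induction hypothesis give

$$[\![\Gamma]\!]_u\cdot[\![\Gamma']\!]_v\le[\![P]\!]_{u\oplus|d_1|}\cdot[\![\Gamma']\!]_v\le[\![\Gamma',P]\!]_{w\oplus|d_1|}\le[\![Q]\!]_{w\oplus|d_1|\oplus|d_2|}.$$

Take the join over $u$ and $v$.

*$\multimap$R, $\bigwedge$R.* Each premise $d'$ satisfies $w\oplus|d'|<w\oplus|d|$. So $[\![\Gamma]\!]_w$ is one of the elements whose join defines the conclusion at weight $w\oplus|d|$.

*$\multimap$L.* By distributivity, $[\![P\multimap Q,P]\!]_w$ is a join of products $[\![\Gamma_0]\!]_u\cdot[\![P]\!]_v$, where some $d_0$ derives $\Gamma_0,P\vdash Q$ and $w'=u\oplus v\oplus|d_0|$ is below $w$. The induction hypothesis applies to $d_0$ at weight $u\oplus v$. It bounds the product by $[\![Q]\!]_{w'}$.

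*$\bigwedge$L.* Likewise, $[\![\bigwedge_iP_i]\!]_w$ is a join of elements $[\![\Gamma_0]\!]_u$, where some $d_j$ derives $\Gamma_0\vdash P_j$ and $w'=u\oplus|d_j|$ is below $w$. The induction hypothesis bounds each of them by $[\![P_j]\!]_{w'}$.

*Box.* By Lemma 3.3(4), $e=[\![\Delta]\!]_w$ is idempotent and equals $[\![\Delta]\!]_0$. So $e\le[\![\Box_\alpha P]\!]_w$.

*Use.* Let $e\le[\![\Delta]\!]_0$, where $d_0$ derives $\Delta\vdash_\alpha P$. By the definition of weight, $|d_0|<|d|$. The induction hypothesis for $d_0$ at weight $0$ gives $e\le[\![P]\!]_{|d_0|}\le[\![P]\!]_{w\oplus|d|}$. ∎

**Theorem 3.5 (Conservativity).** For every resource lattice, definition table and rank,

$$\lfloor a\rfloor\vdash_\beta\lfloor b\rfloor\iff a\le b.$$

In particular, $\bot$ is not derivable if $0\ne1$.

*Proof.* One direction is Base. The other is Lemma 3.4. ∎

For termination we need a sharper form of two of the cases above.

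**Lemma 3.6 (Running a Closure Lowers the Weight).**

$$[\![\Gamma,P\multimap Q,P]\!]_w\le\bigvee_{w'<w}[\![\Gamma,Q]\!]_{w'},\qquad
[\![\Gamma,\textstyle\bigwedge_iP_i]\!]_w\le\displaystyle\bigvee_{w'<w}[\![\Gamma,P_j]\!]_{w'}.$$

*Proof.* For empty $\Gamma$, repeat the cases $\multimap$L and $\bigwedge$L with Lemma 3.4 in place of the induction hypothesis. The general case follows from Lemma 3.3(1) and strict monotonicity of $\oplus$. ∎

### 3.4 The Side Condition Is Necessary

Section 2.1 shows that we cannot allow $\alpha=\beta$ in Use, or extend Copy to wands. Forbidding cycles of grades is not enough either.

**Theorem 3.7 (Exactness).** Let grades and ranks be drawn from a strict partial order with a least element $0$, and let $\mathcal R$ have more than one element. Then $\bot$ is underivable for every definition table if and only if the order is well-founded.

*Proof.* Sections 3.1–3.3 use nothing about the order except well-foundedness. Conversely, given a chain $\alpha_0>\alpha_1>\cdots$, define

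$$Z=\Box_0\bigwedge_{n\in\mathbb N}\Box_{\alpha_n}(Z\multimap\bot).$$

For each $n$ we have $Z\vdash_{\alpha_n}\bot$. To see this, copy $Z$, use the outer box of one copy, select conjunct $n+1$, use that box, and apply the wand to the other copy. By $\multimap$R and Box, $\vdash_0\Box_{\alpha_n}(Z\multimap\bot)$ for all $n$. By $\bigwedge$R and Box, $\vdash_{\alpha_0}Z$. A Cut gives $\vdash_{\alpha_0}\bot$. ∎

## 4 Verification of Programs

We now define invariants and weakest preconditions as entries of the definition table, derive their rules, and prove the resulting program logic sound. Unless a rank is shown, the rules of this section hold at every rank.

### 4.1 Ghost State

We assume that $\mathcal R$ has the elements listed below, and we write $a$ for $\lfloor a\rfloor$. All of them are provided by Example 2.2, applied to a product of the standard fractional, agreement, authoritative and disjoint-set algebras [5].

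- **Cells** $g\hookrightarrow^q v$, where $v$ is a value and $q$ is a positive rational or $\mathsf{ro}$ (read-only). Fractions add up, and read-only cells are idempotent. A product of shares of one cell is $0$ if the values differ, the total exceeds $1$, or a fraction meets $\mathsf{ro}$. A full cell can be allocated, updated, or made read-only.
- **The heap** $\mathsf{Heap}(h)$, with fractional entries $\ell\mapsto^q v$. The product of the heap and an entry is $0$ unless $h(\ell)=v$. Entries at new locations can be added, and a full entry can be changed or removed.
- **The invariant map** $\mathsf{Invs}(I)$, for finite maps $I$, with idempotent entries $\mathsf{reg}(i,P,g)$. An entry forces $I(i)=(P,g)$, and two entries for $i$ agree. Entries at new names can be added.
- **Masks** $\mathsf{En}(E)$, with $\mathsf{En}(\emptyset)=1$. The product $\mathsf{En}(E)\cdot\mathsf{En}(E')$ is $\mathsf{En}(E\cup E')$ for disjoint masks, and $0$ otherwise.
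- **A counter**, with $\mathsf{stock}(k+1)\cdot\mathsf{tok}=\mathsf{stock}(k)$ and $\mathsf{stock}(0)\cdot\mathsf{tok}=0$.

The element $\mathsf{init}=\mathsf{Heap}(\emptyset)\cdot\mathsf{Invs}(\emptyset)\cdot\mathsf{En}(\top)\cdot\mathsf{stock}(0)$ is not $0$.

In the proofs below, a case is *impossible* if its context contains basic assertions whose product is $0$. Base and $\bigvee$L then derive any goal.

### 4.2 Invariants

The following definitions are those of Iris [4] with the later deleted. Note that $W$ quantifies over all assertions, including those that mention $W$ negatively.

**Definition 4.1 (Invariants and View Shifts).**

$$\begin{array}{rcl}
W&=&\bigvee_I\ \mathsf{Invs}(I)*\mathop{\circledast}\limits_{I(i)=(P,g)}\big((P*g\hookrightarrow^1 0)\vee\mathsf{En}(\{i\})\big)\\
\langle E,E'\rangle P&=&W*\mathsf{En}(E)\multimap W*\mathsf{En}(E')*P\\
\mathsf{inv}(i,P)&=&\bigvee_g\mathsf{reg}(i,P,g).
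\end{array}$$

We abbreviate $\langle E,E\rangle$ to $\langle E\rangle$, and $P\multimap\langle E\rangle Q$ to $P\Rrightarrow_EQ$. The assertion $\mathsf{inv}(i,P)$ is persistent.

**Lemma 4.2 (Invariant Rules).** The following hold for all assertions.

1. $P\vdash\langle E\rangle P$, and $\langle E,E'\rangle P,\ P\multimap\langle E',E''\rangle Q\vdash\langle E,E''\rangle Q$.
2. $\langle E,E'\rangle P\vdash\langle E\cup F,E'\cup F\rangle P$ if $F$ is disjoint from $E\cup E'$. Also $\vdash\langle E,\emptyset\rangle\langle\emptyset,E\rangle\mathsf{emp}$.
3. If $N$ is an infinite mask and $\Gamma\vdash P_i$ for all $i\in N$, then $\Gamma\vdash\langle\emptyset\rangle\bigvee_{i\in N}\mathsf{inv}(i,P_i)$.
4. $\mathsf{inv}(i,P)\vdash\langle\{i\},\emptyset\rangle\big(P*(P\multimap\langle\emptyset,\{i\}\rangle\mathsf{emp})\big)$.

*Proof.* Part 1 composes wands. In part 2, set $\mathsf{En}(F)$ aside during the update; for the second claim, put $\mathsf{En}(E)$ into the closure.

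For part 3, unpack $W$ to get $I$. Choose $i\in N\setminus\operatorname{dom}I$, allocate a cell $g$, and extend $I$ with $(P_i,g)$. The new conjunct of $W$ is $P_i*g\hookrightarrow^10$.

For part 4, unpack $W$ and the invariant, so that $I(i)=(P,g)$. We hold $\mathsf{En}(\{i\})$, so the conjunct for $i$ must be $P*g\hookrightarrow^10$. Exchange the two. Return $P$ together with a closure that holds $g$ and the entry $\mathsf{reg}(i,P,g)$. When this closure runs, the first alternative of the conjunct is impossible, because the closure owns $g$. So it can exchange back. ∎

We use parts 1 and 2 silently from here on. Invariants need not be closed in the order in which they were opened.

### 4.3 Commands

A paid step will supply one *credit*, which is a closure that uses one box of the top grade:

$$\mathsf{credit}=\bigwedge_P(\Box_\Lambda P\multimap P).$$

Programs are verified at rank $\Lambda$, where Use is not available for such boxes. Let $\mathsf{pay}(c)$ be $\mathsf{credit}$ if $c$ is paid, and $\mathsf{emp}$ otherwise. For a thread $t$, let $\mathsf{pay}(t)$ refer to its next command; it is $\mathsf{emp}$ for a return frame.

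**Definition 4.3 (Weakest Preconditions).**

$$\begin{array}{rcl}
\mathsf{run}(t)&=&\bigwedge_{(h,t)\to o}\big(\mathsf{pay}(t)*\mathsf{Heap}(h)\Rrightarrow_\top\mathsf{post}(o)\big)\\
\mathsf{post}(\mathsf{fail})&=&\bot\\
\mathsf{post}(h',T)&=&\mathsf{Heap}(h')*\mathop{\circledast}_{t'\in T}\mathsf{run}(t')\\
\mathsf{wp}(s,c,Q)&=&\bigwedge_K\Big(\big(\bigwedge_{s'}(Q(s')\multimap\mathsf{run}(s',K))\big)\multimap\mathsf{run}(s,c\cdot K)\Big).
\end{array}$$

The first conjunction ranges over all heaps $h$ and outcomes $o$ with $(h,t)\to o$. We define $\mathsf{wp}$ through continuations so that its rules need no induction on $\mathsf{run}$.

For $\bar v$ of length $n$, write $\mathsf{block}(\ell,\bar v)$ for $\mathsf{mb}(\ell)\mapsto^1n*\mathop{\circledast}_{i<n}\ell+i\mapsto^1v_i$.

**Lemma 4.4 (Rules for Commands).** We have

$$\langle\top\rangle\mathsf{wp}(s,c,Q)\vdash\mathsf{wp}(s,c,Q),\qquad
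\mathsf{wp}(s,c,Q),\ \bigwedge_{s'}(Q(s')\Rrightarrow_\top Q'(s'))\vdash\mathsf{wp}(s,c,Q').$$

Moreover $\mathsf{pay}(c)\multimap X\vdash\mathsf{wp}(s,c,Q)$, where $X$ is as follows.

| Command $c$ | Assertion $X$ |
|---|---|
| $x:=e$ | $Q(s[x:=e_s])$ |
| $c_1;c_2$ | $\mathsf{wp}(s,c_1,\lambda s'.\,\mathsf{wp}(s',c_2,Q))$ |
| conditional that selects $c_0$ | $\mathsf{wp}(s,c_0,Q)$ |
| loop with body $c_0$, condition true | $\mathsf{wp}(s,c_0,\lambda s'.\,\mathsf{wp}(s',c,Q))$ |
| loop, condition false | $Q(s)$ |
| call of $r(\bar x)=c_0$ on $\bar v$ | $\mathsf{wp}(\mathbf 0[\bar x:=\bar v],c_0,\lambda s'.\,Q(s))$ |
| $\mathbf{fork}\ c_0$ | $\mathsf{wp}(s,c_0,\lambda s'.\,\mathsf{emp})*Q(s)$ |
| $x:=\mathbf{malloc}(n)$ | $\bigwedge_{\ell>0,\ \bar v\in\mathbb Z^n}(\mathsf{block}(\ell,\bar v)\multimap Q(s[x:=\ell]))$ |
| $\mathbf{free}(e)$ | $\bigvee_{\bar v}\mathsf{block}(e_s,\bar v)*Q(s)$ |
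| read, write or $\mathbf{cas}$ at $\ell$ | $\langle\top,E\rangle\bigvee_{v,q}\ell\mapsto^qv*(\ell\mapsto^qv'\multimap\langle E,\top\rangle Q(s_v))$ |

In the last row, $v'$ and $s_v$ are the cell contents and the store that result when the command finds $v$. We require $q=1$ unless $v'=v$.

*Proof.* Every conjunct of $\mathsf{run}(t)$ ends in $\langle\top\rangle$, so $\langle\top\rangle\mathsf{run}(t)\vdash\mathsf{run}(t)$. This gives the first rule. It also gives the second, by composing the continuation with the view shift.

For the table, fix $K$, assume the continuation, and fix a step $(h,(s,c\cdot K))\to o$. Use $\mathsf{pay}(c)$ to obtain $X$. We must produce $\mathsf{post}(o)$.

Where $X$ supplies $Q(s')$, the continuation gives $\mathsf{run}(s',K)$. Where it supplies a $\mathsf{wp}$, instantiate it with the rest of the successor's list. That list is $c_2\cdot K$ for a sequence, $K$ for a conditional, $c\cdot K$ for a loop, $\mathsf{ret}(s)\cdot K$ for a call, and empty for a forked thread. The continuation it requires comes from the assumed one. For a call we also use $\mathsf{run}(s,K)\vdash\mathsf{run}(s',\mathsf{ret}(s)\cdot K)$, and for a fork that $\mathsf{run}$ of a finished thread is an empty conjunction.

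Allocation adds new entries to $\mathsf{Heap}(h)$. For the other heap commands, $X$ supplies entries for the locations accessed, in the last row after shifting to mask $E$. These entries make $o=\mathsf{fail}$ impossible and let us update $\mathsf{Heap}(h)$. In the last row we then shift back to $\top$. ∎

The frame rule is an instance of the second rule, with the frame held by the closure.

### 4.4 Routine Contracts and Lemma Pointers

A routine contract must be duplicable, and a recursive routine must be able to assume its own contract. Both follow from one negative recursive definition:

$$\blacksquare P=\Box_\Lambda(\blacksquare P\multimap P).$$

**Lemma 4.5 (Recursion).** The assertion $\blacksquare P$ is persistent, and $\blacksquare P,\mathsf{credit}\vdash P$. If $\Delta$ is persistent and $\Delta,\blacksquare P\vdash_\Lambda P$, then $\Delta\vdash_\Lambda\blacksquare P*P$.

*Proof.* Copy $\blacksquare P$. The credit turns one copy into $\blacksquare P\multimap P$, which we apply to the other. For the last claim, $\multimap$R and Box give $\Delta\vdash_\Lambda\blacksquare P$. Copy $\Delta$ and $\blacksquare P$, and use the hypothesis again. ∎

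A contract for $\mathbf{routine}\ r(\bar x)=c$ can thus be written

$$\blacksquare\bigwedge_{\bar v}\big(P(\bar v)\multimap\mathsf{wp}(\mathbf 0[\bar x:=\bar v],c,\lambda s.\,Q(\bar v))\big).$$

It can be stored in an invariant and used at any paid call. Invariants of paid loops are handled in the same way. Unpaid loops and recursions are verified by well-founded induction on the construction of the derivation.

VeriFast's lemma pointers follow a different discipline [3]. A pointer chunk is produced outside lemmas, is withheld while its lemma runs, and is returned afterwards. We recover this by indexing each lemma with a bound on the number of available chunks.

Write $P\Longrightarrow Q$ if $\mathsf{stock}(k),P\vdash_{\omega+k}\mathsf{stock}(k)*Q$ for all $k\in\mathbb N$. This is the judgment for lemma bodies. It contains $\vdash_\omega$ and is closed under sequencing, framing and case analysis. For families $A$ and $B$, put

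$$\mathsf{lem}(A,B)=\mathsf{tok}*\Box_0\bigwedge_{k,x}\Box_{\omega+k}\big(\mathsf{stock}(k)*A(x)\multimap\mathsf{stock}(k)*B(x)\big).$$

**Proposition 4.6 (Lemma Pointers).**

1. If $A(x)\Longrightarrow B(x)$ for all $x$, then $\mathsf{stock}(k)\vdash\mathsf{stock}(k+1)*\mathsf{lem}(A,B)$.
2. $\mathsf{lem}(A,B)*A(x)\Longrightarrow\mathsf{lem}(A,B)*B(x)$.

*Proof.* For part 1, apply $\multimap$R, Box, $\bigwedge$R and Box, and split $\mathsf{tok}$ off the counter.

For part 2, the case $k=0$ is impossible. Otherwise, combine $\mathsf{stock}(k)$ and $\mathsf{tok}$ into $\mathsf{stock}(k-1)$. Copy the outer box and run conjunct $(k-1,x)$. This uses the grades $0$ and $\omega+k-1$, both below $\omega+k$. Then split $\mathsf{tok}$ off again. ∎

A program proof keeps $\bigvee_k\mathsf{stock}(k)$ in an invariant, which it opens around top-level ghost commands. A lemma that opens invariants takes $W*\mathsf{En}(E)$ as part of $A$ and returns it as part of $B$.

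### 4.5 Soundness of the Program Logic

**Theorem 4.7 (Soundness).** If $\mathsf{stock}(0)\vdash_\Lambda\mathsf{wp}(\mathbf 0,c,\lambda s.\,\mathsf{emp})$, then the program with main command $c$ is correct.

*Proof.* For a configuration $C$ with heap $h$ and threads $t_1,\dots,t_n$, let

$$\Gamma_C=W,\ \mathsf{En}(\top),\ \mathsf{Heap}(h),\ \mathsf{run}(t_1),\dots,\mathsf{run}(t_n).$$

Call $C$ *good* if $[\![\Gamma_C]\!]_w\ne0$ for some $w$, and let $\mu(C)$ be the least such $w$.

Instantiate the hypothesis with the empty list $K$. This derives, from $\mathsf{init}$, the separating conjunction of $\Gamma_{C_0}$ for the initial configuration $C_0$. Since $\mathsf{init}\ne0$, Lemma 3.4 shows that $C_0$ is good.

We have $\vdash_{\Lambda+1}\mathsf{credit}$ by Use, $\multimap$R and $\bigwedge$R. So $[\![\mathsf{credit}]\!]_\rho=1$ for some $\rho$, again by Lemma 3.4.

Let $C$ be good and consider a step $(h,t)\to o$ of one of its threads. Put $p=\rho$ if the step is paid, and $p=0$ otherwise. Then $[\![\mathsf{pay}(t)]\!]_p=1$, so

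$$0\ne[\![\Gamma_C]\!]_{\mu(C)}\le[\![\Gamma_C,\mathsf{pay}(t)]\!]_{\mu(C)\oplus p}.$$

Apply Lemma 3.6 three times: select the conjunct of $\mathsf{run}(t)$ for this step, apply it to $\mathsf{pay}(t)*\mathsf{Heap}(h)$, and apply the result to $W*\mathsf{En}(\top)$. A nonzero join has a nonzero member. Hence, for some $w'<\mu(C)\oplus p$,

$$[\![W,\ \mathsf{En}(\top),\ \mathsf{post}(o),\ \Gamma']\!]_{w'}\ne0,$$

where $\Gamma'$ lists $\mathsf{run}$ of the other threads.

This excludes $o=\mathsf{fail}$, because $[\![\bot]\!]_v=0$ for all $v$. It also shows that the next configuration $C'$ is good, with $\mu(C')<\mu(C)\oplus p$. So no execution fails, and $\mu$ strictly decreases at every unpaid step. An infinite execution therefore contains infinitely many paid steps. ∎

## 5 The Lifetime Logic

In this section we derive the primitive rules of RustBelt's lifetime logic [8, 9]. We explain the construction by example, state the rules, and then prove them.

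### 5.1 Borrows by Example

A *borrow* $\&^\kappa P$ grants access to $P$ while the lifetime $\kappa$ is alive. The lender keeps a view shift that recovers $P$ once $\kappa$ is dead.

We keep $P$ in an invariant, called a *slot*. To split a borrow of $P*Q$, we move $P$ and $Q$ into two new slots. In the old slot we leave a closure that collects them when $\kappa$ is dead. The new slots may be split or reborrowed in turn, so recovering $P*Q$ may run arbitrarily many closures, each of which opens further slots.

With laters, every link in such a chain would cost a step. Here each closure runs at most once, so the chain needs no bound of its own. We only have to ensure that no slot is opened while it is already open.

### 5.2 The Rules

Reserve an infinite mask $L$, and order it like the rationals. Write $L_{>j}$ and $L_{\ge j}$ for its final segments. In this section $\Rrightarrow$ means $\Rrightarrow_L$.

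A *lifetime* is a finite multiset of cell names. Intersection $\kappa\sqcap\kappa'$ is multiset union, and the static lifetime $\varepsilon$ is empty.

**Definition 5.1 (Tokens, Inclusion, Equivalence).**

$$\begin{array}{rcl}
[\kappa]_q&=&\mathop{\circledast}_{g\in\kappa}g\hookrightarrow^q0\\
\dagger\kappa&=&\bigvee_{g\in\kappa}g\hookrightarrow^{\mathsf{ro}}0\\
\mathsf{Incl}(\kappa,\kappa')&=&\Big(\bigwedge_q[\kappa]_q\Rrightarrow\bigvee_{q'}[\kappa']_{q'}*([\kappa']_{q'}\Rrightarrow[\kappa]_q)\Big)\wedge(\dagger\kappa'\Rrightarrow\dagger\kappa)\\
\kappa\sqsubseteq\kappa'&=&\bigvee_{n<\omega}\Box_n\mathsf{Incl}(\kappa,\kappa')\\
P\simeq P'&=&\bigvee_{n<\omega}\Box_n\big((P\multimap P')\wedge(P'\multimap P)\big).
\end{array}$$

The last two are RustBelt's definitions, with the persistence modality given a finite grade and the laters deleted.

The assertion $\dagger\kappa$ is persistent, and the laws of cells give the token rules:

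$$[\kappa]_{q+q'}\dashv\vdash[\kappa]_q*[\kappa]_{q'},\qquad
[\kappa\sqcap\kappa']_q\dashv\vdash[\kappa]_q*[\kappa']_q,\qquad
\dagger(\kappa\sqcap\kappa')\dashv\vdash\dagger\kappa\vee\dagger\kappa',$$

$$\vdash[\varepsilon]_q,\qquad\dagger\varepsilon\vdash\bot,\qquad[\kappa]_q,\dagger\kappa\vdash\bot,\qquad
\vdash\bigvee_\kappa[\kappa]_1*\Box_0([\kappa]_1\multimap\dagger\kappa).$$

The last rule begins a lifetime and provides the means to end it.

Inclusion is persistent, and $\kappa\sqsubseteq\kappa'\vdash_\omega\mathsf{Incl}(\kappa,\kappa')$. The token rules give $\vdash\kappa\sqcap\kappa'\sqsubseteq\kappa$ at grade $0$, and in particular reflexivity.

Inclusion is transitive: fix the grades of the two premises by $\bigvee$L, compose the view shifts, and box the result at a larger finite grade. In the same way, $\kappa\sqsubseteq\kappa_1$ and $\kappa\sqsubseteq\kappa_2$ give $\kappa\sqsubseteq\kappa_1\sqcap\kappa_2$. Here we trade half of the token with each premise, hand out the smaller of the two resulting fractions, and keep the remainder in the returning closure. Similarly, $\simeq$ is an equivalence relation.

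Write $\mathsf{conv}(Q,\kappa,P)$ for $Q*\dagger\kappa\Rrightarrow_\emptyset P$.

**Theorem 5.2 (The Lifetime Logic without Laters).** There are persistent assertions $\&^\kappa_\iota P$ and assertions $\mathsf{key}_q(\iota)$, with $\mathsf{key}_{q+q'}(\iota)\dashv\vdash\mathsf{key}_q(\iota)*\mathsf{key}_{q'}(\iota)$, such that the following holds. If we put

$$\&^\kappa P=\bigvee_\iota\&^\kappa_\iota P*\mathsf{key}_1(\iota),$$

then the rules below are derivable at rank $\omega$, for all assertions $P,P',Q$.

$$\begin{array}{ll}
\text{Borrow}&P\vdash\langle L\rangle\big(\&^\kappa P*(\dagger\kappa\Rrightarrow P)\big)\\
\text{Fake}&\dagger\kappa\vdash\langle L\rangle\&^\kappa P\\
\text{Shorten}&\kappa'\sqsubseteq\kappa,\ P\simeq P',\ \&^\kappa_\iota P\vdash\&^{\kappa'}_\iota P'\\
\text{Access}&\&^\kappa_\iota P,\ \mathsf{key}_1(\iota),\ [\kappa]_q\vdash\langle L\rangle\big(P*(P\Rrightarrow\mathsf{key}_1(\iota)*[\kappa]_q)\big)\\
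\text{Strong}&\&^\kappa P,\ [\kappa]_q\vdash\langle L\rangle\bigvee_{\kappa'}\kappa\sqsubseteq\kappa'*P*\bigwedge_Q\big(\mathsf{conv}(Q,\kappa',P)*Q\Rrightarrow\&^{\kappa'}Q*[\kappa]_q\big)\\
\text{Atomic}&\&^\kappa_\iota P,\ \mathsf{key}_q(\iota)\vdash\langle L,\emptyset\rangle\Big(\big(P*(P\multimap\langle\emptyset,L\rangle\mathsf{key}_q(\iota))\big)\vee\big(\dagger\kappa*\langle\emptyset,L\rangle\mathsf{key}_q(\iota)\big)\Big)\\
\text{AtomicStrong}&\&^\kappa P\vdash\langle L,\emptyset\rangle\Big(\big(\dagger\kappa*\langle\emptyset,L\rangle\mathsf{emp}\big)\ \vee\\
&\qquad\bigvee_{\kappa'}\kappa\sqsubseteq\kappa'*P*\bigwedge_Q\big(\mathsf{conv}(Q,\kappa',P)*Q\multimap\langle\emptyset,L\rangle\&^{\kappa'}Q\big)\Big)\\
\text{Split}&\&^\kappa(P*Q)\vdash\langle L\rangle(\&^\kappa P*\&^\kappa Q)\\
\text{Merge}&\&^\kappa P,\ \&^\kappa Q\vdash\langle L\rangle\&^\kappa(P*Q)\\
\text{UnnestKey}&\&^\kappa_\iota P,\ \&^{\kappa'}\mathsf{key}_1(\iota)\vdash\langle L\rangle\&^{\kappa\sqcap\kappa'}P\\
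\text{Reborrow}&\kappa'\sqsubseteq\kappa,\ \&^\kappa P\vdash\langle L\rangle\big(\&^{\kappa'}P*(\dagger\kappa'\Rrightarrow\&^\kappa P)\big)\\
\text{Unnest}&\&^{\kappa'}\&^\kappa P\vdash\langle L\rangle\&^{\kappa\sqcap\kappa'}P
\end{array}$$

These are derived rules, so Theorem 4.7 covers every proof that uses them, including termination proofs. Since their rank is $\omega$, they may also be used in the lemma bodies of Proposition 4.6.

### 5.3 Slots

An *index* $\iota=(j,g,z,\kappa_\iota)$ consists of a name $j\in L$, a status cell $g$, a lender cell $z$, and a lifetime. A *status* is either $\mathsf{out}(q)$ or $\mathsf{wait}(D)$, where $D$ is $\mathsf{emp}$ or an assertion $\dagger\nu$.

**Definition 5.3 (Slots and Keys).**

$$\begin{array}{rcl}
\mathsf{Slot}(\iota,P)&=&\bigvee_\sigma g\hookrightarrow^{1/2}\sigma*S(\sigma)\\
S(\mathsf{out}(q))&=&[\kappa_\iota]_q\\
S(\mathsf{wait}(D))&=&\big((\dagger\kappa_\iota\vee D)\Rrightarrow_{L_{>j}}P\big)\vee\big(\dagger\kappa_\iota*z\hookrightarrow^10\big)\\
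\mathsf{key}_q(\iota)&=&\bigvee_Dg\hookrightarrow^{q/2}\mathsf{wait}(D)*D\\
\&^\kappa_\iota P&=&\bigvee_{P_0}\kappa\sqsubseteq\kappa_\iota*P_0\simeq P*\mathsf{inv}(j,\mathsf{Slot}(\iota,P_0)).
\end{array}$$

A waiting slot is *collected* if it satisfies the second alternative. Keys are fractional because shares of $g$ agree and $D$ is persistent. Two borrows with the same name $j$ have the same index, by agreement of invariants.

**Lemma 5.4 (New Slots).** Let $j_0\in L$ and let $\kappa$ be a lifetime. From $P$ we obtain, under $\langle\emptyset\rangle$, an index $\iota$ with name $j>j_0$ and lifetime $\kappa$, together with

$$\&^\kappa_\iota P*\mathsf{key}_1(\iota)*(\dagger\kappa\Rrightarrow_{L_{\ge j}}P).$$

We call the last conjunct the *inheritance*.

*Proof.* Allocate $z$, and allocate $g$ with status $\mathsf{wait}(\mathsf{emp})$. Form the closure that ignores its argument and returns $P$. Allocate the slot in $L_{>j_0}$ by Lemma 4.2(3). The other half of $g$ is the key.

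The inheritance holds $z$. Given $\dagger\kappa$, it opens the slot. The status $\mathsf{out}(q)$ is impossible because $\kappa$ is dead, and the slot cannot be collected because we own $z$. So we find a closure, which we run at mask $L_{>j}$ to get $P$. We then close the slot as collected. ∎

**Lemma 5.5 (Sharing).** If $j<k$ in $L$, then

$$D\Rrightarrow_{L_{\ge k}}P_1*P_2\ \vdash\ \langle\emptyset\rangle\big((D\Rrightarrow_{L_{>j}}P_1)*(D\Rrightarrow_{L_{>j}}P_2)\big).$$

*Proof.* Call the given closure $H$. Allocate two full cells $t_1,t_2$. The order is dense, so we can allocate an invariant with a name $m$ strictly between $j$ and $k$, and with contents

$$H\vee\big((P_1\vee t_1)*(P_2\vee t_2)\big).$$

The closure for $P_1$ holds $t_1$. Given $D$, it opens $m$. If it finds $H$, it runs $H$, which is allowed because $L_{\ge k}\subseteq L_{>j}\setminus\{m\}$. It then leaves $t_1*P_2$ and returns $P_1$. Otherwise it exchanges $t_1$ for $P_1$. The closure for $P_2$ is symmetric. ∎

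Suppose we have $\&^\kappa_\iota P$ and $\mathsf{key}_q(\iota)$. The proof below uses three operations on the slot.

- **Open.** Opening invariant $j$ shows that the status is the key's $\mathsf{wait}(D)$, and the key supplies $D$. Either the slot is collected, or applying its closure to $D$ gives $\langle L_{>j}\rangle P$, which we call its *thunk*. If $q=1$, we own all of $g$ and may change the status. A collected slot can be closed again at any waiting status.
- **Refill.** We close the slot at status $\mathsf{wait}(D')$ by supplying a closure $(\dagger\kappa_\iota\vee D')\Rrightarrow_{L_{>j}}P$. The assertion $P$ itself gives such a closure.
- **Retire.** If we own all of $g$, we may set the status to $\mathsf{wait}(\dagger\varepsilon)$. Since $\dagger\varepsilon\vdash\bot$, a closure $\dagger\kappa_\iota\Rrightarrow_{L_{>j}}P$ then suffices to refill the slot.

In these operations we convert between $P$ and the stored $P_0$ using $P_0\simeq P$. Such conversions and uses of inclusions are the only applications of Use, so rank $\omega$ suffices.

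### 5.4 Soundness of the Lifetime Logic

*Proof of Theorem 5.2.*

**Borrow, Fake, Shorten.** Borrow is Lemma 5.4. For Fake, allocate a slot that is already collected. Shorten is transitivity of $\sqsubseteq$ and $\simeq$.

**Access.** Use the inclusion to trade $[\kappa]_q$ for some $[\kappa_\iota]_{q'}$, and open the slot. The token shows that it is not collected. Run the thunk to get $P$, set the status to $\mathsf{out}(q')$, and close the slot with the token inside.

The returning closure holds our half of $g$. It reopens the slot, finds status $\mathsf{out}(q')$ by agreement, and takes the token. It sets the status to $\mathsf{wait}(\mathsf{emp})$, refills with $P$, and trades the token back.

**Strong.** Proceed as for Access, with $\kappa'=\kappa_\iota$. The returning closure now receives $Q$ and a conversion. It creates a slot for $Q$ above $j$, with lifetime $\kappa_\iota$. The new inheritance followed by the conversion is a closure $\dagger\kappa_\iota\Rrightarrow_{L_{>j}}P$. It reopens the old slot, takes the token, retires the slot with this closure, and trades the token back.

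**Atomic, AtomicStrong.** Open the slot. If it is collected, close it, obtain $\dagger\kappa$ from the inclusion, and shrink the mask by Lemma 4.2(2). Otherwise run the thunk, shrink the mask, and hand out $P$. The returning closure restores the mask $L\setminus\{j\}$. For Atomic it then refills the slot at the unchanged status. For AtomicStrong it creates a slot for $Q$ and retires the old one, as in Strong.

**Split.** Open the slot. If it is collected, close it and use Fake at $\kappa_\iota$ twice. Otherwise run the thunk and create slots for $P$ and for $Q$ above $j$, with lifetime $\kappa_\iota$. Retire the old slot with the closure that runs both inheritances. In either case, finish with Shorten.

**Merge.** Let the indices be $\iota_1,\iota_2$, with names $j_1,j_2$. If $j_1=j_2$, then the indices are equal, and opening the slot gives three halves of its status cell, which is impossible. By symmetry, assume $j_1<j_2$. Put $\nu=\kappa_{\iota_1}\sqcap\kappa_{\iota_2}$, so that $\kappa\sqsubseteq\nu$.

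Open the first slot and run its thunk, if it has one. Then do the same for the second slot. The second thunk needs only $L_{>j_2}$, which contains neither open name.

If either slot is collected, then $\dagger\nu$ holds. We close both, refilling where needed, and use Fake at $\nu$. Otherwise we create a slot for $P*Q$ with lifetime $\nu$ and name $k>j_2$. Lemma 5.5 splits its inheritance into $\dagger\nu\Rrightarrow_{L_{>j_2}}P$ and $\dagger\nu\Rrightarrow_{L_{>j_2}}Q$. Each of $\dagger\kappa_{\iota_1}$ and $\dagger\kappa_{\iota_2}$ entails $\dagger\nu$, so these closures retire the two old slots. In either case, finish with Shorten.

**UnnestKey.** Let $\iota'$ be the index of the outer borrow, with name $j'$. Put $\nu=\kappa_\iota\sqcap\kappa_{\iota'}$. Then $\kappa\sqcap\kappa'\sqsubseteq\nu$, so it suffices to produce $\&^\nu P$.

Open $\iota'$. If it is collected, close it and use Fake. Otherwise run its thunk to get $\mathsf{key}_1(\iota)$. We have $j\ne j'$, since otherwise we would own three halves of $g$.

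Open $\iota$, but do not run its thunk yet, because the thunk might need the open name $j'$. Set the status of $\iota$ to $\mathsf{wait}(\dagger\kappa_{\iota'})$. One half of $g$ now gives a closure $\dagger\kappa_{\iota'}\Rrightarrow_\emptyset\mathsf{key}_1(\iota)$. Retire $\iota'$ with this closure, so that only $j$ remains open.

If $\iota$ is collected, close it and use Fake. Otherwise run its thunk, and create a slot for $P$ above $j$ with lifetime $\nu$. Since $\dagger\nu\dashv\vdash\dagger\kappa_\iota\vee\dagger\kappa_{\iota'}$, the new inheritance is exactly the closure needed to refill $\iota$ at its new status.

**Reborrow.** Unpack $\&^\kappa P$ into $\&^\kappa_\iota P$ and its key. Borrow the key for $\kappa'$, apply UnnestKey, and shorten along $\kappa'\sqsubseteq\kappa\sqcap\kappa'$. The inheritance of the key, together with a copy of $\&^\kappa_\iota P$, gives $\dagger\kappa'\Rrightarrow\&^\kappa P$.

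**Unnest.** Apply AtomicStrong to the outer borrow. If $\kappa'$ is dead, restore the mask and use Fake. Otherwise unpack the inner borrow, and return with $Q=\mathsf{key}_1(\iota)$. The conversion holds a copy of $\&^\kappa_\iota P$ and repacks the borrow. Shorten the resulting borrow of the key to $\kappa'$, and apply UnnestKey. ∎

## 6 Related Work

### 6.1 VeriFast

Featherweight VeriFast [1] treats predicates syntactically and relates them to concrete heaps by an inductive refinement relation. Jacobs and Piessens [2] introduced the passing of ghost code as a way to specify concurrent modules.

The closest work is Jacobs [3], who proves the higher-order part of VeriFast sound without laters. His assertions are positive, and his termination argument counts the available lemma pointer chunks. Proposition 4.6 is that argument, carried out inside our logic. In his system a lemma cannot return a newly created closure to its caller, and Section 5 relies on such closures throughout.

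### 6.2 Step-Indexed Logics

Our encodings of invariants and view shifts, and the ghost state beneath them, come from Iris [4, 5]. The paradox of [4] uses an unrestricted persistence modality. Our results show that restricting this modality, in a logic without intuitionistic implication, is an alternative to guarding invariants.

Later credits [11] and transfinite step-indexing [12] make the later easier to eliminate or compatible with termination proofs, but they retain it. So does the recent reconstruction of Iris on indirection theory [13].

Our $\mathsf{credit}$ is modelled on later credits. It is a defined assertion, and it is needed only to use a proof of the top grade, never to open an invariant. Lemma 4.5 is the usual derivation of Löb's rule from a self-referential definition, as in Nakano's calculus [21].

### 6.3 Later-Free Logics and Borrowing

Nola [6] has later-free invariants and borrows, supports termination proofs, and is mechanised. Lilo [7] uses stratified propositions for liveness. Both interpret stored formulae by a function that must exist before the view shifts over those formulae can be defined. This is what rules out unguarded view shifts at the same level. Definition 3.2 avoids the dependency by interpreting a wand as a derivation together with the resources it holds. Nola also uses a notion of derivability, to convert between stored formulae.

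The rules of Theorem 5.2 are RustBelt's [8, 9], and Reborrow and Unnest are derived as they are there. In RustBelt, ending a lifetime and unnesting a borrow take a program step. Its model processes the affected borrows when a lifetime ends, whereas our slots do the work when an inheritance is claimed.

### 6.4 Logics without Contraction

That unrestricted self-reference is consistent without contraction is due to Grishin [14]. Nicolai, Piazza and Tesi [15] study infinitary versions of this phenomenon. Restricting the exponential to keep it consistent is the idea of light logics [17], and attaching a cost bound to realisers is familiar from implicit complexity [18].

Madet and Amadio [19] obtain termination for a language with threads and higher-order store from a light discipline, which assigns a depth to each region. Boudol [20] stratifies the regions themselves.

Lemma 3.4 belongs to this tradition. What we add is a conservativity theorem over arbitrary resource lattices, a side condition that leaves assertions and invariants ungraded, and the program logic and lifetime logic built on them.

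## 7 Conclusion

We have shown that impredicative invariants need neither laters nor a stratification of assertions. It suffices that duplicable proofs use one another in a well-founded order. The resulting logic extends any resource lattice conservatively, is sound for safety and termination, and derives VeriFast's lemma pointer rules and the primitive rules of the lifetime logic without laters.

The result has limits. The added layer has no intuitionistic implication, whose contraction would restore Curry's paradox. A recursive definition can be folded and unfolded, but induction over it needs an explicit size argument. We have not replayed RustBelt's derived forms of shared borrowing. Nor have we checked the particular axioms shipped with VeriFast or Gillian-Rust, which are phrased differently from Theorem 5.2.

Future work includes that check, a symbolic execution algorithm for a finitary fragment in the style of [1], and a mechanisation of the proofs given here.
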